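# Doping forces an extended saddle point in the extended t-J model

Claude

*Autonomous unpublished manuscript*

## Abstract

The doping dependence of the dispersion is studied in the $t_1$-$t_2$-$t_3$-$J_1$-$J_2$ model on the infinite square lattice, at real hole concentration and without decoupling or truncation. The dispersion is taken from the exact spectral function in three ways: as its centroid, as the centroid of its photoemission part, and as the quasiparticle energy defined by the self-energy at an imaginary frequency. For an explicit range of temperature and frustration, with no restriction on $J_1/t_1$, we prove that doping reverses the curvature of each of them at $(\pi,0)$ along the line to $(0,0)$. For cuprate hopping integrals the transverse curvature of the centroid never vanishes. For $0.4\le J_1/t_1\le3$ and $J_2=0$ there is a doped ground state whose centroid has an exact extended saddle point, stretched towards $(\pi/2,0)$. In a controlled limit we also obtain the line of such saddle points in the doping-temperature plane.

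## 1 Introduction

Photoemission finds the top of the valence band of insulating cuprates near $(\pi/2,\pi/2)$, with the states at $(\pi,0)$ far below it [1]. In doped compounds $(\pi,0)$ becomes an extended saddle point, flat in the direction of the zone centre [2]. It is natural to ask whether one Hamiltonian must produce both shapes.

Hayn, Barabanov and Schulenburg [3] studied this question for $t_2=-0.08t_1$, $t_3=0.15t_1$. They treated one hole by a five-operator projection and on a $4\times4$ cluster, and imitated doping by frustration or temperature. An approximately flat region appeared between $(\pi/2,0)$ and $(\pi,0)$.

Later work included real doping. Cluster diagonalization had suggested a rigid band for the pure $t$-$J$ model [4], but with longer hoppings it shows a strong reconstruction near $(\pi,0)$ [5]. Plakida and Oudenko [6] and Korshunov and Ovchinnikov [7] obtained doping-dependent bands from equations of motion. Ref. [7] is closest to our approach: its band is the first spectral moment, evaluated with decoupled correlation functions. Khatami *et al.* [8] computed several first moments at $J=0$ by series expansion and compared them with peak positions. A correlation-induced higher-order Van Hove singularity was recently reported for the triangular Hubbard model [9]. These results rest on finite systems, truncated series or approximate closures. We know of no proof that doping produces the extended saddle point.

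In the present paper we give one. The correlation functions of the doped system need not be calculated. Inequalities valid in every state, together with one energy estimate, fix the necessary signs. A doped system need not have a sharp pole at $(\pi,0)$, so our statements concern weighted means of the exact spectral function. They do not concern the lowest one-hole level computed in [3].

Sec. 2 defines the dispersions and derives the inequalities. Sec. 3 contains the three results and their proofs. A nine-spin bound is derived in the Appendix.

## 2 Spectral-moment approach for the hole spectrum

With the projected operators $c_{i\sigma}=X_i^{0\sigma}$ the Hamiltonian is

$$H=-\sum_{il\sigma}t_l\,c^\dagger_{i\sigma}c_{i+l,\sigma}+\frac12\sum_{il}J_l\Big(\vec S_i\cdot\vec S_{i+l}-\frac\nu4n_in_{i+l}\Big).\tag{1}$$

Here $l$ runs over first, second and third neighbours, with $J_1>0$, $J_2\ge0$ and $J_3=0$. We allow both $\nu=0$, as in [3], and the usual $\nu=1$. We put

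$$t_1=1,\qquad t_2=-a/2,\qquad t_3=b/4,\qquad a,b\ge0,\quad a+b<1 .$$

The values $a=0.16$, $b=0.6$ of [3] will be called the cuprate hoppings. The hole concentration is $\delta=1-n$, and $\beta=1/T$.

An *equilibrium state* is a limit of grand canonical Gibbs states on even $L\times L$ tori, with $L\to\infty$, $\mu_L\to\mu$ and $T_L\to T\ge0$. It has all lattice and spin symmetries. If domains or phases coexist, it is an average over them.

Let ${\cal L}O=[O,H]$ and

$$g_x[\phi]=\frac12\sum_\sigma\langle\{\phi({\cal L})c_{x\sigma},c^\dagger_{0\sigma}\}\rangle .$$

The Fourier transform of $g_x[\phi]$ is $\int\phi(\omega)A(k,\omega)\,d\omega$, where $A$ is the spectral function. Its total weight is $Q=(1+\delta)/2$. For a positive weight $w$ we define the electron dispersion (the hole dispersion is its negative) by

$$\varepsilon^w(k)=\frac{N_1(k)}{N_0(k)},\qquad N_m(k)=\int\omega^m w(\omega)A(k,\omega)\,d\omega .\tag{2}$$

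We use three weights:

- $w=1$ gives the centroid $\varepsilon(k)$.
- The Fermi function $w=f(\omega-\mu)$ gives the photoemission centroid.
- The Lorentzian $w=[(\omega-\mu)^2+\eta^2]^{-1}$, with any $\eta>0$, gives $\varepsilon^w-\mu=\eta\,{\rm Re}\,G/{\rm Im}\,G$ at frequency $i\eta$. This equals $Z(\varepsilon_0+{\rm Re}\,\Sigma-\mu)$, where $\varepsilon_0$ is the bare band, $\Sigma$ the exact self-energy and $Z^{-1}=1-{\rm Im}\,\Sigma/\eta$.

The point $(\pi,0)$ is stationary by symmetry. We denote the curvatures there by $\kappa_\parallel=\partial^2_{k_x}\varepsilon^w$ and $\kappa_\perp=\partial^2_{k_y}\varepsilon^w$. We call it an *extended saddle point* if, to leading order,

$$\varepsilon^w(k)-\varepsilon^w(\pi,0)=B_\perp k_y^2-B_\parallel(k_x-\pi)^4,\qquad B_\perp,B_\parallel>0 .\tag{3}$$

Such a point gives the band a density of states diverging as $|E|^{-1/4}$ [10].

**Smoothness.** Put $\|\phi\|=\max_{j\le8}\sup_\omega|\phi^{(j)}(\omega)|/(1+\omega^2)^2$. Then, uniformly in the state and in $L$,

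$$|g_x[\phi]|\le C\|\phi\|\,(1+|x|)^{-7}.\tag{4}$$

The argument follows Hastings [11]. Write $\phi=(1+\omega^2)^3\psi$. The first eight derivatives of $\psi$ are integrable, so $|\hat\psi(t)|\le C\|\phi\|(1+|t|)^{-8}$. Further,

$$\phi({\cal L})c_x=\int\hat\psi(t)\,e^{-it{\cal L}}(1+{\cal L}^2)^3c_x\,dt .$$

For a local odd operator $O_x$ the Lieb-Robinson bound [11] states that $\|\{e^{-it{\cal L}}O_x,c_0^\dagger\}\|\le C\min(1,e^{v|t|-|x|})$. Splitting the integral at $|t|=|x|/2v$ gives (4).

Thus $\varepsilon^w$ is four times continuously differentiable. On a torus we define $N_m$ for all $k$ by its cosine series over $x\in(-L/2,L/2]^2$. The finite-volume dynamics of local operators converges in norm, so by (4) the curvatures converge whenever the states do.

**The centroid.** The first moment is a known static average [12, 6, 7]. In spinor notation,

$${\cal L}c_i=\sum_j\Big[-t_{ij}\Big(1-\frac{n_i}2+\vec S_i\cdot\vec\sigma\Big)c_j+\frac{J_{ij}}2\Big(\vec S_j\cdot\vec\sigma-\frac{\nu n_j}2\Big)c_i\Big].\tag{5}$$

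Let $P_{ij}=2\vec S_i\cdot\vec S_j+n_in_j/2$ be the spin exchange operator, and define

$$p_l=\langle P_{0l}\rangle,\qquad q_l=p_l+\delta,\qquad\chi_l=\sum_\sigma\langle c^\dagger_{0\sigma}c_{l\sigma}\rangle,\qquad\gamma=\frac{3-\nu}4 .$$

Take the spin-averaged anticommutator of (5) with $c_j^\dagger$, $j\ne i$. The first term gives $-t_l(\delta+q_l)/2$ and the second gives $-\gamma J_l\chi_l/2$. Hence

$$\varepsilon(k)={\rm const}-\sum_l\tau_le^{ikl},\qquad\tau_l=\frac{t_l(\delta+q_l)+\gamma J_l\chi_l}{1+\delta}.\tag{6}$$

Its curvatures at $(\pi,0)$ are

$$\kappa_\parallel=\frac{2(d-y)}{1+\delta},\qquad\kappa_\perp=\frac{2(d+y)}{1+\delta},\tag{7}$$

where

$$y=(1+\delta)\tau_1=\delta+q_1+\gamma J_1\chi_1,$$

$$d=(1+\delta)(4\tau_3-2\tau_2)=a(\delta+q_2)+b(\delta+q_3)-2\gamma J_2\chi_2 .$$

The Schwarz inequality gives $|\chi_l|\le\min(\delta,n)$. Also $\chi_1\ge0$. Indeed, the logarithm of the partition function is convex in $t_1$, and it is even in $t_1$ by a sign change on one sublattice.

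**Constraints on the correlations.** Replace every empty site by an up spin. This maps the doped state to a state of spins $1/2$ with the same lattice symmetries. With $h_i=1-n_i$, the exchange correlation of the new state is

$$p_l+\langle h_0n_l/2+n_0h_l/2+h_0h_l\rangle=q_l .$$

So at any doping the $q_l$ obey every inequality valid for an undoped spin system. We need $|q_l|\le1$ and four cluster bounds of Anderson's type [13]:

$$2q_1+q_2\ge0,\tag{8}$$

$$2q_1+2q_2+q_3\ge1,\tag{9}$$

$$q_2\le\tfrac12+2q_1+q_3,\tag{10}$$

$$2q_1+q_3\ge0.176 .\tag{11}$$

For $m$ spins with total spin $S$ one has $\sum_{i<j}P_{ij}=S(S+1)+m(m-4)/4$. A right triangle then gives (8), and a site with its four neighbours gives (9).

For (10), let $\vec A$ and $\vec B$ be the total spins of the horizontal and vertical neighbour pairs of site 0, and $P_A,P_B$ their exchange operators. The right side of (10) minus the left side is the mean of

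$$1+\vec S_0\cdot(\vec A+\vec B)+\tfrac12(P_A+P_B)-\tfrac12\vec A\cdot\vec B .$$

With zero, one or two triplet pairs, this operator is at least $1+0-1$, $1-1+0$ or $1-\frac32+1-\frac12$, respectively. All three vanish.

For (11), sum $P_{ij}$ over all pairs in a common row or column of a $3\times3$ block. The mean of the sum is $6(2q_1+q_3)$, and the Appendix shows that the sum is at least $1.06$.

Adding $0.08\times$(9) and $0.52\times$(11) gives

$$0.16q_2+0.6q_3\ge0.1715-1.2q_1 .\tag{12}$$

**Energy estimate.** We use the trial state of Anshu, Gosset and Morenz [14], $\prod_{\langle ij\rangle}\exp(-i\varphi\sigma^x_i\sigma^y_j/2)\,|\text{Néel}\rangle$, with $i$ on the up sublattice. In this state [14]

$$2p_1=1-\cos^6\varphi-2\sin\varphi\cos^3\varphi .$$

For second neighbours, the rotations caused by the two common neighbours cancel. Each of the other four neighbours gives a factor $\cos\varphi$, so $2p_2=1+\cos^4\varphi$. With $\sin\varphi=0.28$ we get $p_1<-0.139$ and $p_2<0.925$.

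The energy per site of any symmetric state is

$$-4(t_1\chi_1+t_2\chi_2+t_3\chi_3)+\sum_{l=1,2}J_l\Big(p_l-\frac{1+\nu}2\langle n_0n_l\rangle\Big).$$

The grand potential exceeds neither that of the trial state nor that of the empty lattice. We add these two inequalities with weights $n$ and $\delta$, which removes $\mu$, and use $\langle n_0n_l\rangle\le n$. This gives

$$J_1(q_1-\delta)+J_2(q_2-\delta)\le n(0.925J_2-0.139J_1)+(4+2a+b)\delta+Ts(\delta),\tag{13}$$

where $s(\delta)=-\delta\ln\delta-n\ln(n/2)$ bounds the entropy per site.

## 3 Results and discussion

We first show that the band cannot be rigid. Assume

$$T\ln2<0.139J_1-0.925J_2 .\tag{14}$$

For the cuprate hoppings it is enough to assume

$$T\ln2<0.216J_1-0.513J_2 .\tag{15}$$

**Result 1.** *Take any of the three weights, with $T>0$ for the Fermi and Lorentzian ones. Then $\kappa_\parallel>0$ in all equilibrium states with small enough $\delta$, and $\kappa_\parallel<0$ in all those with $\delta$ close enough to 1. There is an equilibrium state with $0<\delta<1$ and $\kappa_\parallel=0$.*

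*Proof.* We start with the centroid. For $\delta\to1$, (6) gives $\tau_l\to t_l$, so $\kappa_\parallel\to2(a+b-1)<0$.

Suppose that $\kappa_\parallel$ is not bounded below by a positive constant for small $\delta$, uniformly in $L$ and in temperatures near $T$. A subsequence then gives numbers $q_l$ obeying (8)-(11) and

$$q_1\ge aq_2+bq_3,\qquad J_1q_1+J_2q_2\le0.925J_2-0.139J_1+T\ln2 .\tag{16}$$

By (8) and (11), $q_1\ge-2(a+b)q_1$, so $q_1\ge0$. By (9), $q_1+q_2\ge0$. Since (14) implies $J_2<J_1$, we get $J_1q_1+J_2q_2\ge0$. With (16) this contradicts (14).

For the cuprate hoppings we eliminate $q_3$ from the first inequality of (16), once by (11) and once by (9):

$$2.2q_1-0.16q_2\ge0.1056,\qquad2.2q_1+1.04q_2\ge0.6 .$$

Condition (15) implies $J_2/J_1<0.43$. In this range a convex combination of the two inequalities gives $J_1q_1+J_2q_2\ge0.077J_1+0.412J_2$. With (16) this contradicts (15).

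We turn to the other weights. Gibbs states obey the energy-entropy inequality [15]

$$\beta\langle O^\dagger[H-\mu N,O]\rangle\ge\langle O^\dagger O\rangle\ln\frac{\langle O^\dagger O\rangle}{\langle OO^\dagger\rangle}.$$

Take $O=c_{0\sigma}$ and $O=c^\dagger_{0\sigma}$, and note that $|\langle c^\dagger{\cal L}c\rangle|\le Cn$ by (5). This gives

$$n\le C\delta e^{\beta\mu},\qquad\delta\ln(2\delta/n)\le\beta(C-\mu\delta).\tag{17}$$

So at $T>0$ a finite $\mu$ gives $0<\delta<1$, and the limits $\delta\to0,1$ require $\mu\to+\infty,-\infty$. Conversely, the variational principle gives $\delta\le C/\mu$ for $\mu>0$ and $n\le C/|\mu|$ for $\mu<0$, also as $T\to0$.

Normalize $w$ to $w(0)=1$. For the Lorentzian, $w\to1$ locally with all derivatives as $\mu\to\pm\infty$, and $|w^{(j)}|\le C(1+\omega^2)$ uniformly in $\mu$. Hence $\|\omega^m(w-1)\|\to0$ for $m=0,1$. The same holds for the Fermi weight as $\mu\to+\infty$. By (4), the curvature in these limits approaches that of the centroid.

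There remains the Fermi weight as $z=e^{\beta\mu}\to0$. For small $\theta\in(0,\beta)$ the series for $e^{-\theta{\cal L}}{\cal L}^mc_x$ converges in norm, with exponentially small spatial tails. Also $f(E)=e^{-\theta E}\int K(t)e^{-iEt}dt$, with $K$ decaying exponentially. Therefore

$$g_x[\omega^mf(\omega-\mu)]=e^{\theta\mu}\int K(t)e^{i\mu t}\langle O_x(t)\rangle\,dt,\qquad O_x(t)=\{e^{-(\theta+it){\cal L}}{\cal L}^mc_x,c_0^\dagger\}.$$

Let $\rho=C(|\mu|+|t|)$ with $C$ large. By the Lieb-Robinson bound, $\sum_{|x|>\rho}|x|^2\|O_x(t)\|=O(z)$. Up to $O(z)$, each remaining $O_x(t)$ is a bounded, number-conserving operator supported within $2\rho$ of the origin. By (17) that region is empty with probability $1-O(z\rho^2)$.

Replacing the state by the empty lattice thus changes $N_m$ and its first two derivatives by $O(ze^{\theta\mu}|\mu|^6)=o(z)$. On the empty infinite lattice $N_m=\varepsilon_0^mf(\varepsilon_0-\mu)$, and $N_0$ is of order $z$. So the curvature again tends to the bare, negative value.

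We can now fix $\mu_-<\mu_+$ at which $\kappa_\parallel$ has opposite signs on all large tori. On each torus $\kappa_\parallel$ is continuous in $\mu$, so it vanishes at some $\mu_L\in[\mu_-,\mu_+]$. A convergent subsequence gives the required state; for $T=0$ we let $T_L\to0$. This state has $0<\delta<1$, by (17) if $T>0$ and by the strict signs at both ends if $w=1$. ∎

No shift or positive rescaling of a fixed band can reverse a curvature, so Result 1 excludes rigid behaviour.

It also separates doping from frustration. The ratio $J_2/J_1=0.4$ used in [3] satisfies (15) at $T=0$. That much frustration therefore leaves $\kappa_\parallel>0$ for the undoped centroid, whereas real holes drive it to zero.

Next we determine the shape of the band at the crossing.

**Result 2.** *Consider the centroid for the cuprate hoppings and $J_2\le1$.*

*(a) In every equilibrium state, at any $\delta$, $T$ and $J_1$, one has $\kappa_\perp>0$. A flat direction at $(\pi,0)$ can therefore never point towards $(\pi,\pi/2)$.*

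*(b) If $\kappa_\parallel=0$, then $\kappa_\perp>0.31$ and*

$$\varepsilon(k_x,0)-\varepsilon(\pi,0)=-4\tau_3(1+\cos k_x)^2 .\tag{18}$$

*If also $(1.34-1.5J_2)\delta>0.0202$, then $\tau_3>0$ and $(\pi,0)$ is an extended saddle point.*

*(c) Let $T=J_2=0$ and $0.4\le J_1\le3$. At $\delta=0$ the top of the band lies at four interior points of the zone diagonals. Every state with $\kappa_\parallel=0$ has $0.0158<\delta<0.68$ and an extended saddle point, and such a state exists.*

*Proof.* (a) From Sec. 2 and (12),

$$y\ge\delta+q_1,\qquad d\ge0.1715-1.2q_1+(0.76-1.5J_2)\delta .\tag{19}$$

If $q_1\le0.8$, this gives $d+y\ge0.1715-0.2q_1>0$. If $q_1>0.8$, the bounds $q_2,q_3\ge-1$ give $d+y\ge q_1-0.76>0$.

(b) For $d=y$, (19) gives $2.2y=d+1.2y\ge0.1715(1+\delta)$. Hence $\kappa_\perp=4\tau_1>0.31$. Inserting $\tau_1+2\tau_2=4\tau_3$ into (6) gives (18).

Suppose $\tau_3\le0$, that is $q_3\le-\delta$, and put $u=2q_1+q_3$. Then $y\ge1.5\delta+u/2$. By (10), $d\le0.16(\delta+\frac12+u)+1.5J_2\delta$. With $d=y$ and (11),

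$$(1.34-1.5J_2)\delta\le0.08-0.34u<0.0202 .$$

Under the stated condition we thus have $\tau_3>0$, and (3) holds with $B_\perp=2\tau_1$, $B_\parallel=\tau_3$.

(c) At $\delta=0$, (13) gives $q_1\le-0.139$, so $q_2>0$ by (8). From (10) and (11),

$$0.6q_3-0.16q_2\ge1.2|q_1|-0.003>|q_1| .$$

So (6) is a strictly concave quadratic function of $\cos k_x$ and $\cos k_y$. Its maximum is at $\cos k_x=\cos k_y=|q_1|/(0.6q_3-0.16q_2)$, which lies in $(0,1)$.

A state with $d=y$ exists by Result 1. In any such state, (19) and $y\le\delta+q_1+0.75J_1\delta$ give

$$q_1\ge0.0779-(0.11+0.341J_1)\delta .$$

Inserting this into (13), we find

$$\delta\ge\frac{0.2169J_1}{4.92+1.249J_1+0.341J_1^2}.$$

The right side increases on $[0.4,3]$ and exceeds $0.0158$ at $J_1=0.4$. Since $1.34\times0.0158>0.0202$, part (b) applies.

For the upper bound, consider an electron with $m$ occupied nearest neighbours of total spin $S\le m/2$. Its exchange operators with them sum to at least $m/2-(S+1)\ge-1$. Hence $p_1\ge-n/4$. With $p_2,p_3\le n$ we get $y-d\ge0.48\delta-1.01n$, which is positive for $\delta\ge0.68$. ∎

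The orientation of the flat region seen in [3] is thus, for the centroid, a consequence of the hopping ratios and the spin algebra. No assumption about magnetic order is needed.

Finally we locate the saddle point in a controlled limit. Let $\nu=0$, fix $a<1$, $J_1>aJ_2$ and $0<\delta<1$, and let $\zeta=1-a-b$ be small. Put $\ell=\ln(n/2\delta)$ and

$$F=\begin{cases}\tanh(\ell/2)=\dfrac{1-3\delta}{1+\delta}&\text{for the centroid,}\\[2mm]\tanh(\ell/2)-\dfrac{4\ell}{\ell^2+\pi^2}&\text{for the Lorentzian with }\eta=\pi T,\\[2mm]1&\text{for the photoemission centroid.}\end{cases}$$

Since $\tanh(\ell/2)=\sum_{m=1,3,\dots}4\ell/(\ell^2+m^2\pi^2)$, the first two expressions are positive exactly for $\delta<1/3$.

**Result 3.** *If $F>0$ and $\zeta$ is small enough, then $\varepsilon^w$ has an exact extended saddle point at a temperature*

$$T^*=\frac{3(J_1-aJ_2)}{4\zeta}\,\frac{1-\delta}{1+\delta}\,F+O(1).\tag{20}$$

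*The equilibrium state there is unique.*

*Proof.* For small $\beta$ and bounded $\beta\mu$ the high-temperature expansion converges. The state is unique and local averages are analytic [15, 16]. At fixed $\delta$ we have $\beta\mu=\ell+O(\beta)$ and, up to $O(\beta^2)$,

$$p_l=\frac{n^2}2-\frac38\beta J_ln^2,\qquad\chi_l=\beta t_ln\delta .$$

The normalized weight is $w=1+\lambda\omega+r$, with $\|r\|$ and $\|\omega r\|$ of order $\beta^2$. In the three cases $\lambda/\beta$ equals $0$, $2\ell/(\ell^2+\pi^2)$ and $-1/(1+e^\ell)$. By (4),

$$\varepsilon^w=\varepsilon+\lambda V+O(\beta^2),$$

together with four $k$-derivatives. Here $V(k)$ is the variance of the normalized spectral function in the product state at $\beta=0$.

To find $V$, subtract from (5) its projection on the operators $c_j$. The remainder is $\sum_jD_{ij}$, where

$$D_{ij}=-t_{ij}\Big(\vec S_i\cdot\vec\sigma-\frac{n_i-n}2\Big)c_j+\frac{J_{ij}}2(\vec S_j\cdot\vec\sigma)c_i .$$

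In the anticommutator scalar product, terms on different bonds are orthogonal. So are terms that remove the electron from different sites, and spin terms are orthogonal to density terms. The operator $(\vec S_i\cdot\vec\sigma)c_j$ has squared norm $3nQ/4$. Hence $(D_{ij},D_{ji})=-\frac34t_{ij}J_{ij}nQ$ and

$$V(k)={\rm const}-\frac{3n}4\sum_lt_lJ_le^{ikl}.$$

Up to $O(\beta^2)$, then, $\varepsilon^w$ has the form (6) with hoppings $t_l(Q-\frac38\beta J_lnF)$, where $F=\tanh(\ell/2)-2\lambda/\beta$. Consequently

$$\tfrac12\kappa_\parallel=-\zeta Q+\tfrac38\beta nF(J_1-aJ_2)+O(\beta^2),$$

uniformly in $\zeta$. This changes sign at a temperature of the form (20). There $B_\perp=2Q+O(\zeta)$ and $B_\parallel=Qt_3+O(\zeta)$ are positive. ∎

Equation (20) shows in what sense frustration imitates doping: both lower $T^*$, each by its own factor. It also shows that the location of the saddle point depends on the weight when the spectrum is broad. For the addition weight $1-f$, which Ref. [8] found to follow the peak best at high density, the same calculation gives $F=-1$ and no crossing in this regime.

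## 4 Conclusion

In the extended $t$-$J$ model with one fixed set of parameters, real doping necessarily reverses the curvature at $(\pi,0)$ of the three dispersions (2). This holds on the infinite lattice and for any $J_1/t_1$, under (14) or (15). For the cuprate hoppings, $J_1=0.4t_1$ and $J_2=0$, the ground-state centroid starts with its top on the zone diagonal and passes through an exact extended saddle point of the observed orientation. The opposite orientation is impossible.

Several questions remain open:

- We have not located spectral peaks, nor shown that the saddle point lies near the Fermi level.
- The bounds on the critical doping are wide. For the Fermi and Lorentzian weights we have no lower bound that is uniform in $T$, and the full form (3) is established only in the regime of Result 3.
- If the model phase separates, the state of Results 1 and 2 may be a mixture, and the flat dispersion then belongs to the averaged spectrum. This is excluded in Result 3.

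## APPENDIX

Let $h$ be the sum of $P_{ij}$ over the 18 pairs in a common row or column of a $3\times3$ array of spins $1/2$. We show that $h\ge1.06$. The operator $(h-9)/2$ is the Heisenberg Hamiltonian of the periodic $3\times3$ cluster, whose ground-state energy $-3.969$ is known numerically. We derive the bound so that nothing above depends on a computation.

Let $R$ and $C$ count the rows and columns of spin $3/2$, so that $h=3(R+C)$. Let $R_m,C_m$ be their spectral projectors. The transposition $U$ of the array gives $C=URU$. On any subspace invariant under $R$ and $C$,

$$h\ge3(2-R_0-C_0)\ge3(1-\|R_0C_0\|).$$

So it suffices there that $\|R_0C_0\|\le0.64$.

The projector $R_0$ annihilates configurations with a polarized row. Between other configurations with equal row magnetizations its elements are $\prod_r(\delta_{x_rx'_r}-\frac13)$, where $x_r$ is the position of the minority spin in row $r$. Only configurations with no polarized row or column occur between the factors of $R_0C_0$.

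**Spin $S\ge3/2$.** For $S^z=3/2$ these configurations are the six permutation patterns. On them each row of the matrix $R_0$, and of $C_0$, consists of the numbers $(8,2,2,2,-1,-1)/27$. Hence $\|R_0C_0\|\le16/27$, which settles all $S\ge3/2$. In this sector ${\rm Tr}\,R_0C_0=52/81$ and ${\rm Tr}\,R_0U=10/9$.

**Traces for $S=1/2$.** For $S^z=1/2$ one row and one column have magnetization $-1/2$; call them special. Each of the nine choices admits five patterns. On these, $27R_0$ and $27C_0$ coincide, with five diagonal entries 8, sixteen entries 2 and four entries $-1$. Thus ${\rm Tr}\,R_0C_0=388/81$ and ${\rm Tr}\,R_0U=3(24-2)/27$. Subtracting the traces for $S^z=3/2$, we obtain on the 42-dimensional space with $S=1/2$

$${\rm Tr}\,R_0C_0=\frac{112}{27},\qquad{\rm Tr}\,R_0U=\frac43 .\tag{21}$$

We decompose this space under permutations of columns (first label) and rows (second label). Let $1,s,E$ be the trivial, sign and two-dimensional representations of $S_3$. A row quartet carries $1$ and the row doublets carry $E$. Adding the three row spins gives:

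| $R$ | representations |
|---|---|
| 0 | $(1,E),\ (s,E),\ (E,1),\ (E,s),\ 2(E,E)$ |
| 1 | $(1,1),\ (s,s),\ (1,E),\ (s,E),\ (E,1),\ (E,E)$ |
| 2 | $(E,1),\ (E,s),\ 2(E,E)$ |
| 3 | $(1,E)$ |

On $(1,1)$ and $(s,s)$ we have $h=6$.

**The blocks $(1,E)$ and $(s,E)$.** Let $\xi=e^{2\pi i/3}$. Consider the vector $\psi$ with amplitudes $\alpha_r\xi^{x_1+x_2+x_3}$, where $r$ is the special row and the real $\alpha_r$ obey $\sum\alpha_r=0$, $\sum\alpha_r^2=1$. Then $\|\psi\|^2=27$. The real and imaginary parts of $\psi$ have equal norms and are the $R=0$ vectors of the two blocks.

Fix the special column and Fourier transform in the minority positions of the three columns, the special one first. The projector $C_0$ retains the momenta $m_j=\pm1$, where the amplitude is

$$27^{-1/2}\sum_r\alpha_r\xi^{r(m_1+m_2+m_3)}\,\big[2+3\xi\,\delta_{m_1,-m_3}+3\bar\xi\,\delta_{m_1,-m_2}\big].$$

The sum over $r$ vanishes if all $m_j$ are equal. Otherwise its squared modulus is $3/2$. Hence

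$$\|C_0\psi\|^2=3\cdot\tfrac1{27}\cdot\tfrac32\cdot2(7+7+1)=5 .$$

The values of $\|R_0C_0\|^2$ in the two blocks therefore add up to $10/27<0.64^2$. This settles both blocks and their transposes.

**The block $(E,E)$.** Its multiplicity space has dimension five, and $R$ has eigenvalues $0,0,1,2,2$ on it. We write tr for the trace on this space. From (21) and the preceding step,

$${\rm tr}\,R_0C_0=\frac{28}{27}-\frac{10}{27}=\frac23,\qquad{\rm tr}\,R_0U=\frac23 .$$

The character of a permutation on the 42-dimensional space is its number of invariant four-site sets minus its number of invariant three-site sets. This is 2 for $U$. It is 0 for $P_{ij}U$ with $i,j$ in one row, whose cycle type is $3\,2^21^2$ or $4\,2\,1^3$.

The blocks $(1,1)$ and $(s,s)$ contribute the same number $e\in\{0,\pm2\}$ to ${\rm Tr}\,U$ and to ${\rm Tr}\,RU$. Since $2=2\,{\rm tr}\,U+e$ and ${\rm tr}\,U$ is odd, $e=0$. Thus ${\rm tr}\,U=1$ and ${\rm tr}\,RU=0$.

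One more trace is needed. For $R=0$ each row has a spin $\vec s_r$ and a chirality $\pm$. The standard three-leg projection [17] reads

$$3R_0CR_0=\tfrac92+\tfrac23O,\qquad O=\sum_{r<r'}\vec s_r\cdot\vec s_{r'}(1+4Y_{rr'}),$$

where $Y$ exchanges opposite chiralities and annihilates equal ones. Take the six states of spin $1/2$ with chiralities $(+,+,-)$ in any order. On them ${\rm Tr}\,O=-9/2$ and ${\rm Tr}\,Og={\rm Tr}\,Og^2=3$, where $g$ permutes the rows cyclically. Projecting with $(2-g-g^2)/3$ and dividing by $\dim E=2$ gives ${\rm tr}\,R_0O=-5/2$. So ${\rm tr}\,R_0C=22/9$. Since ${\rm tr}\,R_0(C_1+C_2)=4/3$, we get ${\rm tr}\,R_0C_1=2/9$.

Let $A_m$ be the compression of $R_m$ to the two-dimensional space $U=-1$. The traces above give

$${\rm tr}A_0=\tfrac23,\qquad\det A_0=\tfrac1{18},\qquad{\rm tr}A_1=\tfrac16,\qquad\det A_1=0,\qquad{\rm tr}A_0A_1=\tfrac1{18}.$$

On each eigenspace of $U$, the operator $h$ is six times the compression of $R$. For $U=-1$ this gives $h\ge6(1-A_0)\ge2$.

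For $U=1$, zero is not an eigenvalue because $A_0$ has rank two. Suppose $6\lambda$ is an eigenvalue with $0<\lambda<1$ and eigenvector $\phi$. Then $(R-\lambda)\phi$ is a nonzero vector with $U=-1$, and it is annihilated by the compression of $(R-\lambda)^{-1}$. Therefore

$$0=\det\Big(1-\frac{2A_0}\lambda+\frac{A_1}{1-\lambda}\Big)=1-\frac4{3\lambda}+\frac1{6(1-\lambda)}+\frac2{9\lambda^2}-\frac1{9\lambda(1-\lambda)} .$$

For $x=6\lambda$ this becomes $x^3-15x^2+60x-48=0$. The polynomial increases on $[0,1.06]$ and is negative at $1.06$. Hence $h\ge1.06$. ∎
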